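\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fM}{{\mathfrak M}}

\title[Calabi-Yau families with minimal Yukawa coupling]{Calabi-Yau manifolds with minimal length Yukawa coupling and doubly exponentially many moduli}
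\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $n\geq 4$ we construct a maximal family of simply connected Calabi-Yau $n$-folds which has Yukawa coupling length one and more than $2^{2^{\lfloor n/2\rfloor-2}}$ moduli. The construction replaces a log Calabi-Yau pair, subject to a condition on its coefficients, by a Calabi-Yau manifold with the same deformations and periods. It also gives maximal families uniformized by arithmetic ball quotients in every dimension $n\geq4$, and maximal families uniformized by non-arithmetic ball quotients.
\end{abstract}
\maketitle

\section{Introduction}
In this paper a Calabi-Yau (CY) manifold is a simply connected complex projective manifold $X$ of dimension $n$ with trivial canonical bundle and $H^0(\Omega_X^p)=0$ for $0<p<n$. Let $f:\sX\to S$ be a family of such manifolds and $(\bigoplus E^{p,q},\theta)$ the Higgs bundle of $R^nf_*\C$. The family is \emph{maximal} if it is versal at every point with bijective Kodaira-Spencer map. By local Torelli, this means that
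$$\theta:T_S\to{\rm Hom}(E^{n,0},E^{n-1,1})$$
is an isomorphism. The \emph{length} $\varsigma(f)$ of the Yukawa coupling \cite{VZ} is the largest $i$ for which the iterate $\theta^i$ is nonzero on $E^{n,0}$.

Sheng, Xu and Zuo \cite{SXZ} found, for odd $n\geq3$, a maximal family with $\varsigma=1$ and $n$ moduli. It is a Shimura family for $n=3$. For $n=5,9$, a sub $\Q$-PVHS (polarized variation of Hodge structure) uniformizes an open part of an arithmetic ball quotient. No other family of CY cyclic covers of $\P^n$ branched along general hyperplanes has length one \cite{SX}. Further examples of ball type, with at most nine moduli, are due to Rohde \cite{Ro}, Garbagnati-van Geemen \cite{GvG} and Yu-Zheng \cite{YZ}. Recently Engel \cite{En} reached a $12$-dimensional ball quotient with a family of nodal threefolds which is not maximal. To our knowledge, the number of moduli in the known maximal families of length one grows at most linearly with $n$. We show that it can grow doubly exponentially.

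A \emph{weight system} is a tuple $\mu=(\mu_1,\dots,\mu_{d+3})$ of rational numbers in $(0,1)$ with sum $2$, where $d\geq1$. Let $\fM_\mu$ be the moduli space of $d+3$ ordered distinct points on $\P^1$. It carries the Deligne-Mostow variation $\V_\mu$, which has Hodge numbers $(1,d)$ and a period map to the ball $\B^d$ \cite{DM}. We say that $f:\sX\to\fM_\mu$ \emph{realizes} $\mu$ if it is a maximal family of CY manifolds and $E^{n,0}$ lies in a direct summand of $R^nf_*\C$ isomorphic to $\V_\mu$ tensored with a unitary variation of rank one. Then $\varsigma(f)=1$ and $h^{n-1,1}=d$. Let $s_0=2$, $s_{k+1}=s_0\cdots s_k+1$ be Sylvester's sequence.

\begin{theorem}\label{main}
The following statements hold.
\begin{itemize}
\item[(i)] For every $n\geq4$, the system of $d+3$ equal weights with
$$d=4s_{\lfloor n/2\rfloor-1}-7>2^{2^{\lfloor n/2\rfloor-2}}$$
is realized by a family of CY $n$-folds.
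\item[(ii)] For every $n\geq4$, every weight system contained in $\frac16\Z$ or in $\frac14\Z$ is realized by a family of CY $n$-folds. All $d\leq9$ occur. A sub $\Q$-PVHS $\T\subset R^nf_*\Q$ uniformizes a Zariski open subset of an arithmetic quotient of $\B^d$. If $n$ is even, or if the weights lie in $\frac13\Z$, the complement of $\T$ is zero or of type $(\frac n2,\frac n2)$.
\item[(iii)] The systems $\frac1{12}(4,4,5,5,6)$ and $\frac1{12}(3,3,3,3,5,7)$ are realized. Their period maps are open embeddings into quotients of $\B^2$ and $\B^3$ by non-arithmetic lattices.
\item[(iv)] For every $n\geq5$ there is a maximal family of CY $n$-folds with $\varsigma=1$ whose period map dominates an arithmetic quotient of $\B^9$ attached to $\Q(\sqrt{-1})$.
\end{itemize}
\end{theorem}

For $n=6,8,10,12$, part (i) gives $21$, $165$, $7221$ and $13053765$ moduli. Doubly exponential growth is also the order of the largest known Hodge numbers of CY $n$-folds with no condition on $\varsigma$ \cite{Si}. Part (iv) lies outside the Deligne-Mostow series, where weights in $\frac14\Z$ allow only $d\leq5$. The deduction of Shafarevich's conjecture in \cite[\S4]{SXZ} uses only maximality and $\varsigma=1$, so it applies to all these families.

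The four parts come from one construction. Call a finite set $R$ of positive integers \emph{admissible} if the simplex in $\mathbb R^R$ with vertices $0$ and $re_r$ ($r\in R$) has a regular unimodular triangulation. Examples are $\{r\}$, $\{2,4\}$ and $\{2,3,6\}$. Log CY pairs and their variations $\V(\sY,\Delta)$ are defined in \S\ref{pairs}.

\begin{theorem}\label{general}
Let $(\sY,\Delta)\to S$ be a maximal family of log CY pairs. Assume that each coefficient of $\Delta$ is $\frac1r$ or $1-\frac1r$ with $r$ in a fixed admissible set, and that the fibers satisfy
\begin{equation}\label{van}
H^0(\Omega_Y^p)=H^0\big(\textstyle\bigwedge^pT_Y(-\log D)\big)=0\quad\text{for } p>0,\qquad D={\rm Supp}\,\Delta .
\end{equation}
After shrinking $S$, which is unnecessary if ${\rm Pic}\,S=0$, there is a maximal family $f:\sX\to S$ of CY manifolds such that $E^{n,0}$ lies in a direct summand of $R^nf_*\C$ isomorphic to $\V(\sY,\Delta)$ tensored with a constant Hodge structure of rank one.
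\end{theorem}

The use of products and finite quotients goes back to Borcea and Voisin, and in higher dimension to Cynk-Hulek \cite{CH}. The manifolds in (ii) are birational to quotients of the kind whose Hodge numbers Burek computed \cite{Bu}, and we claim no novelty for the manifolds themselves in that part. Sylvester's sequence was used to produce extremal CY varieties by Esser-Totaro-Wang \cite{ETW}, and Singh \cite{Si} resolved them by unimodular triangulations. The new point here is to remove every deformation that does not come from the given pair.

\section{The canonical cover and its crepant resolution}
\subsection{Log CY pairs}\label{pairs}
A \emph{log CY pair} $(Y,\Delta)$ consists of a simply connected projective manifold $Y$, of dimension $m$, and a $\Q$-divisor $\Delta=\sum\delta_iD_i$ with $0<\delta_i<1$ and $K_Y+\Delta\equiv0$. We require $D=\sum D_i$ to be a simple normal crossing divisor. The smooth components $D_i$ may be disconnected. The \emph{index} is the least $e$ with $e\Delta$ integral. Put $Y^\circ=Y\setminus D$.

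For a multiple $N$ of $e$, choose a nowhere vanishing section $\varphi$ of $N(K_Y+\Delta)$. The \emph{canonical cover} $\hat Y$ is the normalization of $Y$ in the \'etale $\mu_N$-cover
$$\hat Y^\circ=\{\omega\in K_{Y^\circ}:\omega^N=\varphi\}.$$
It has quotient singularities, so its cohomology is pure. For $j\in\Z/N$ let $H^k_j(Y)=\bigoplus H_j^{p,q}(Y)$ be the $j$-th eigenspace of $H^k(\hat Y,\C)$, numbered so that the tautological $m$-form has $j=1$. It depends only on $j$ modulo $e$. Let $\L^j$ be the corresponding rank one local system on $Y^\circ$. We use the following standard facts (see \cite{EV} and \cite[\S2]{YZ}).
\begin{itemize}
\item[(a)] $H^*_j(Y)$ is the compactly supported cohomology of $\L^j$, extended over the complement of those $D_i$ around which its monodromy is nontrivial. For $j$ prime to $N$ it equals $H^*_c(Y^\circ,\L^j)=H^*(Y^\circ,\L^j)$.
\item[(b)] $H_1^{m-p,q}(Y)\simeq H^q(\bigwedge^pT_Y(-\log D))$.
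\item[(c)] $h_j^{p,q}=h_j^{m-q,m-p}$, and $H^{p,0}_j$ is an equivariant birational invariant of $\hat Y$.
\item[(d)] $H_j^*(Y\times Y')=H^*_j(Y)\otimes H^*_j(Y')$, since the cover of the product is $(\hat Y\times\hat Y')/\mu_N$.
\end{itemize}
In a family $(\sY,\Delta)\to S$ the divisor $D$ is assumed to have relative simple normal crossings. The bundle $N(K_{\sY/S}+\Delta)$ comes from $S$, so $\varphi$ exists after shrinking $S$. The spaces $H_1^m$ then form a complex variation $\V(\sY,\Delta)$. Under (b), its Higgs field on $H_1^{m,0}$ is the logarithmic Kodaira-Spencer map \cite[\S1]{Ka}. We call the family \emph{maximal} if this map is bijective. For instance, the pairs $(\P^1,\sum\mu_ip_i)$ form a maximal family over $\fM_\mu$ with variation $\V_\mu$ \cite[Proposition 3.9]{DM}. They satisfy \eqref{van}, and ${\rm Pic}\,\fM_\mu=0$.

A pair is \emph{standard} if $D\neq0$ and $\delta_i=1-1/r_i$ for integers $r_i\geq2$, called its \emph{orders}. The tautological form then trivializes $K_{\hat Y}$. Hence $H_j^{m,0}\neq0$ exactly when $j\equiv1\pmod e$, while $H_j^{0,0}\neq0$ exactly when $j\equiv0\pmod e$. A standard pair is \emph{strict} if $H^{p,0}_j=0$ for all $j$ and all $0<p<m$.

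\begin{example}\label{simplex}
Let $c\geq2$ and $\sum_{l=0}^c1/r_l=1$. Let $Q(r_0,\dots,r_c)$ be the hyperplane $\sum u_l=0$ in $\P^c$ with the divisor $\sum(1-1/r_l)\{u_l=0\}$. Its connected canonical cover is a quotient of a Fermat hypersurface, so the pair is strict. The affine variety $Q^\circ$ has Euler number $\pm1$. By (a) and duality, $H^*_j(Q)$ is therefore one-dimensional for $j$ prime to the index. For $j=1$ it has type $(c-1,0)$.
\end{example}

\subsection{Absorbing a coefficient $1/r$}
Let $(Y,\Delta)$ be a log CY pair and $Q=Q(r_0,\dots,r_c)$. For each $l$ let $A_l=\{f_l=0\}$ be a smooth, possibly empty, union of components of $\Delta$ with coefficient $1/r_l$. Assume that no two $A_l$ share a component and that $\bigcap_lA_l=\emptyset$. In the bundle of lines of $\bigoplus_l\sO(-A_l)$, with fiber coordinates $y_l$, consider the $\P^{c-1}$-bundle
$$\pi:Y'=\Big\{\sum_lf_ly_l=0\Big\}\to Y$$
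and the divisor
$$\Delta'=\pi^*\Big(\Delta-\sum_l\tfrac1{r_l}A_l\Big)+\sum_l\big(1-\tfrac1{r_l}\big)\{y_l=0\}.$$

\begin{lemma}\label{absorb}
$(Y',\Delta')$ is a log CY pair, and its canonical cover is equivariantly birational to that of $Y\times Q$. For $j$ prime to a common multiple $N$ of the indices, there is an isomorphism of Hodge structures
$$H^*_j(Y')\simeq H^*_j(Y)\otimes H^*_j(Q).$$
\end{lemma}
\begin{proof}
We first check that $Y'$ is transversal to all strata of the divisor in the ambient bundle defined by the formula for $\Delta'$. At a point of $Y'$ let $J=\{l:y_l\neq0\}$. If $f_l=0$ there for some $l\in J$, the equation has nonzero derivative along the coordinate $f_l$. Otherwise $|J|\geq2$, and after normalizing one $y_l$ with $l\in J$ to $1$, it has nonzero derivative along another. In both cases the coordinate does not define a component of the divisor. So $\Delta'$ has simple normal crossings.

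The substitution $u_l=f_ly_l$ identifies $Y^\circ\times Q^\circ$ with $Y'^\circ\setminus Z$, where $Z=Y'^\circ\cap\pi^{-1}(\bigcup A_l)$. Along $\pi^{-1}(A_l)$ we have, in the direction of the fibers,
$$u_l^{1/r_l-1}du_l=f_l^{1/r_l}\,y_l^{1/r_l-1}dy_l,$$
and the factor $f_l^{1/r_l}$ cancels the pole of $\varphi_Y^{1/N}$. Thus the product of $\varphi_Y$ and $\varphi_Q$ has divisor $-N\Delta'$ on $Y'$. This proves the first sentence.

Stratify $Z$ by the set of vanishing $f_l$. On a stratum where $f_l=0$, the group $\C^*$ acts freely by scaling $y_l$. The monodromy of $\L^j$ on each orbit is a primitive $r_l$-th root of unity. Hence $H^*_c(Z,\L^j)=0$, and (a) gives the isomorphism. It is induced by an open inclusion of the covers, so it respects the Hodge structures.
\end{proof}

\subsection{The crepant resolution}
For a sequence $\mathbf r=(r_1,\dots,r_k)$ put
$$\Sigma(\mathbf r)=\{v\in\mathbb R^k_{\geq0}:\textstyle\sum v_i/r_i\leq1\}.$$
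We use two results from \cite[\S2 and \S4]{HPPS}. If a lattice polytope $\Pi$ has a regular unimodular triangulation, then so does each positive integral dilate of $\Pi$. So also does each \emph{chimney} $\{(v,y):v\in\Pi,\ 0\leq y\leq w(v)\}$, where $w$ is an integral affine function which is nonnegative on $\Pi$.

\begin{lemma}\label{admissible}
Let $R$ be admissible, with least common multiple $M$.
\begin{itemize}
\item[(1)] If all entries of $\mathbf r$ lie in $R$, then $\Sigma(\mathbf r)$ has a regular unimodular triangulation.
\item[(2)] $R\cup\{r\}$ is admissible if $r>1$ and $r\equiv0$ or $1\pmod M$.
\item[(3)] $cR$ is admissible for every positive integer $c$.
\end{itemize}
\end{lemma}
\begin{proof}
Omitting an entry passes to a face. Repeating an entry splits a coordinate as $V=v+v'$, which is the chimney $0\leq v'\leq V$. This proves (1), and (3) is dilation.

For (2) put $w(v)=M(1-\sum_{a\in R}v_a/a)$. If $r=cM$, the new simplex is the chimney $0\leq y\leq cw(v)$. If $r=cM+1$, it is the union of this chimney and the pyramid over the facet $y=cw(v)$ with apex $(0,r)$. The apex has lattice distance one from that facet, so coning over its triangulation gives unimodular simplices. Lifting the apex high enough preserves regularity.
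\end{proof}

\begin{proposition}\label{resolution}
Let $(P,B)$ be a standard pair whose orders lie in an admissible set, and let $N$ be its index. Then $\hat P$ has a projective crepant resolution $X\to\hat P$. For a family of pairs the resolution can be made simultaneously.
\end{proposition}
\begin{proof}
Let $b_i$ $(i\in I)$ be local equations of the components $B_i$ through a point of $P$. The cover is obtained locally by adjoining $\prod b_i^{1/r_i}$. Each local branch is thus the product of a smooth germ with
\begin{equation}\label{local}
\C^I/G_I,\qquad G_I=\Big\{(\zeta_i)\in\prod\mu_{r_i}:\prod\zeta_i=1\Big\},
\end{equation}
where $\C^I$ has coordinates $b_i^{1/r_i}$. This is the toric variety of the positive orthant for the lattice $\Lambda_I=\{v\in\Z^I:\sum v_i/r_i\in\Z\}$. So $\hat P^\circ\subset\hat P$ is a toroidal embedding without self-intersection. Its cones are identified with faces of a single orthant, indexed by all the $B_i$.

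By Lemma \ref{admissible}(1), the slice $\sum v_i/r_i=1$ of this orthant has a regular unimodular triangulation. It subdivides all the cones compatibly, and so defines a projective birational morphism $X\to\hat P$ \cite[Chapter II]{KKMS}. The vertices of each maximal simplex of the face $I$ form a basis of $\Lambda_I$, so $X$ is smooth. The tautological form has order $\sum v_i/r_i-1=0$ along the divisor of a vertex $v$, so the morphism is crepant. In a family, the same triangulation resolves the total space, and the local product description shows that the result is smooth over the base.
\end{proof}

\section{The Hodge structure of the resolution}
\subsection{Products of strict pairs}
Keep the notation of Proposition \ref{resolution} and put $n=\dim P$. Let $\hat P_I$ be the reduced preimage of $\bigcap_{i\in I}B_i$, with $\hat P_\emptyset=\hat P$. By Yasuda's theorem \cite{Ya}, a crepant resolution of a projective variety with Gorenstein quotient singularities has the orbifold Hodge numbers of that variety. By \eqref{local} this reads
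\begin{equation}\label{mckay}
h^{p,q}(X)=\sum_{I,\nu}h^{p-a(\nu),\,q-a(\nu)}(\hat P_I).
\end{equation}
Here $\nu$ runs over the tuples $(\nu_i)_{i\in I}$ with $0<\nu_i<r_i$ for which $a(\nu)=\sum\nu_i/r_i$ is an integer. In particular $|I|\geq2$ unless $I=\emptyset$. The term $I=\emptyset$ is the injective image of $H^*(\hat P)$. The subgroup $\mu_{r_i}\subset\mu_N$ acts trivially on $\hat P_I$ for $i\in I$. Hence only characters $j$ divisible by all these $r_i$ occur in $H^*(\hat P_I)$.

\begin{proposition}\label{product}
Suppose that $(P,B)$ is a product of strict pairs $P_a$, of dimensions $m_a$ and indices $e_a$, and that:
\begin{itemize}
\item[(A)] two of the factors each have a boundary component of order $N$;
\item[(B)] for three of the factors, $\gcd(e_a,r_i)>1$ for every order $r_i$ of $B$.
\end{itemize}
Then $X$ is a CY manifold, and $H^{n-1,1}(X)=H_1^{n-1,1}(P)$.
\end{proposition}
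\begin{proof}
Say that a K\"unneth factor is \emph{top} if it has type $(m_a,0)$. This forces $j\equiv1\pmod{e_a}$. Note that every $e_a$ is a divisor of $N$ greater than one.

\emph{Holomorphic forms.} By \eqref{mckay} they come from $\hat P$. In a nonzero K\"unneth component of $H_j^{p,0}(P)$, each factor is top or of degree zero. A factor of index $N$ forces $j=1$ or $j=0$. Then all factors are top, or all have degree zero. So $p=n$ or $p=0$.

\emph{The term $I=\emptyset$.} Consider a nonzero K\"unneth component of $H_j^{n-1,1}(P)$. There are two possibilities.

In the first, one factor has type $(m_a-1,1)$ and the others are top. By (A) some top factor has index $N$, so $j=1$.

In the second, two factors $a,b$ have types $(m_a-1,0)$ and $(m_b,1)$, and the others are top. By strictness and (c), $j$ is divisible by $e_a$ and by $e_b$. So no top factor has index $N$. By (A) we get $e_a=e_b=N$ and $j=0$. This is impossible, since by (B) there is a third factor, and it is top.

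\emph{The terms $I\neq\emptyset$.} Such a term contributes to $h^{n-1,1}$ only through $H^{n-2,0}(\hat P_I)$ with $a(\nu)=1$. Then $|I|=2$ and the form has top degree. Its character $j$ is divisible by $r_i$ for $i\in I$. One of the three factors in (B), say $P_a$, contains neither component in $I$. The K\"unneth formula for $\hat P_I$ then gives $j\equiv1\pmod{e_a}$. This contradicts $\gcd(e_a,r_i)>1$.

\emph{The fundamental group.} Resolving quotient singularities does not change $\pi_1$ \cite[Theorem 7.8]{Ko}, so we consider $\hat P$. Let $\Gamma=\pi_1(P^\circ)=\prod\pi_1(P_a^\circ)$, and let $\chi:\Gamma\to\mu_N$ be the monodromy of the cover. Since $\hat P$ is normal, $\ker\chi$ maps onto $\pi_1(\hat P)$. The kernel $K$ of this map is normal in $\Gamma$, because the deck transformations extend to $\hat P$.

Each $\pi_1(P_a^\circ)$ is generated by meridians, as $P_a$ is simply connected. Let $\gamma,\delta$ be meridians in different factors with $\chi(\gamma^u\delta^v)=1$. Then $\gamma^u\delta^v$ is conjugate to a loop in a contractible neighborhood of a point of $\hat P$, so it lies in $K$. By (A) there are meridians $\delta,\delta'$ in different factors such that $\chi(\delta)=\chi(\delta')$ generates $\mu_N$. Modulo $K$ we have $\delta=\delta'$ and $\delta^N=1$, and every meridian is a power of $\delta$ or $\delta'$. Thus $|\Gamma/K|\leq N$, which gives $K=\ker\chi$.
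\end{proof}

\subsection{From pairs to CY manifolds}
\begin{proposition}\label{family}
Let $(\sY,\Delta)\to S$ be a maximal family satisfying \eqref{van}. Let $P_1$ be a standard pair obtained from $Y$ by successive applications of Lemma \ref{absorb}. Let $P$ be the product of $P_1$ with some pairs from Example \ref{simplex}, and $N$ its index. Assume that
\begin{itemize}
\item one of the applications of Lemma \ref{absorb} has some $r_l=N$;
\item the orders of $P$ lie in an admissible set, and {\rm(A)}, {\rm(B)} hold.
\end{itemize}
Then the resolutions $X$ form a maximal family $f$ of CY manifolds as in Theorem \ref{general}.
\end{proposition}
\begin{proof}
By Lemma \ref{absorb}, the cover of $P_1$ is birational to the cover of a product $Y\times\prod Q_k$, where some $Q_k$ has index $N$. Hence $H_j^{p,0}(P_1)\neq0$ forces $j=0$ or $j=1$. By (b) and \eqref{van}, we get $p=0$ in the first case and $p=\dim P_1$ in the second. So $P_1$ is strict, and Proposition \ref{product} applies.

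By Lemma \ref{absorb} and Example \ref{simplex}, $H_1^n(P)$ is $H^m_1(Y)$ tensored with a line of type $(n-m,0)$. The line is constant over $S$, since the pairs $Q$ are. These spaces form a direct summand of $R^nf_*\C$ which contains $E^{n,0}$ and, by Proposition \ref{product}, all of $E^{n-1,1}$. Thus the Higgs field of $f$ on $E^{n,0}$ is that of $\V(\sY,\Delta)$, which is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose a common multiple $N\geq3$ of the given set $R$. Then $R\cup\{N\}$ is admissible. Absorb the components with coefficient $1/r$, $r\geq3$, one at a time. For each, use $Q(r,N,\dots,N)$ with $N-N/r$ entries equal to $N$, take $A_0$ to be the component, and leave the other $A_l$ empty. Then apply Lemma \ref{absorb} once more, with $Q=Q(N,\dots,N)$ and all $A_l$ empty. The result $P_1$ is standard, and Proposition \ref{family} applies to $P_1\times Q\times Q$.
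\end{proof}

\section{Maximal families with Yukawa coupling of length one}
We now prove Theorem \ref{main}.

\begin{proof}[Proof of {\rm(i)}]
Put $k=\lfloor n/2\rfloor-2$ and $M=s_0\cdots s_k=s_{k+1}-1$. Then $\sum_{i\leq k}1/s_i+1/M=1$, so we have the pair
$$Q=Q(2,2s_0,\dots,2s_k,2M)$$
of dimension $k+1$. Starting from $\{1\}$, Lemma \ref{admissible}(2) shows that $\{1,s_0,\dots,s_k,M\}$ is admissible. By Lemma \ref{admissible}(3), so is twice this set.

Let $Y$ be $\P^1$ with $4M$ points of weight $1/(2M)$. Absorb all these points at once, using the last entry of $Q$. This gives a standard pair $P_1$ of dimension $k+2$. Put
$$P=P_1\times Q\times Q(2,4,4)^{\,n-2k-3}.$$
The exponent is $1$ or $2$, and $\dim P=n$. The index is $N=2M$. Condition (A) holds for $P_1$ and $Q$. Condition (B) holds because all orders are even. By Proposition \ref{family} the system is realized, with $d=4M-3=4s_{k+1}-7$. Finally $M\geq2^{2^k}$, by induction from $s_{k+1}-1\geq(s_k-1)^2$.
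\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
If the weights lie in $\frac13\Z$, put $N=3$ and $Q=Q(3,3,3)$. Otherwise put $N=6$ and $Q=Q(2,3,6)$, or $N=4$ and $Q=Q(2,4,4)$, so that the weights lie in $\frac1N\Z$. A weight which is not of the form $1-1/r$ is $\frac13$, $\frac16$ or $\frac14$. One application of Lemma \ref{absorb} with $Q$ absorbs all these points. It gives a standard ruled surface $P_1$ whose boundary consists of sections and fibers. Proposition \ref{family} applies to $P=P_1\times Q^{n-2}$, which has at least three factors. Partitions of $12$ into parts at most $5$ give all $d$ with $1\leq d\leq9$.

The characters $j=\pm1$ are the only ones prime to $N$, so
$$\T_\C=H_1^n(P)\oplus H_{-1}^n(P)$$
is defined over $\Q$. Its period map is that of $\V_\mu$. Whenever $\mu_i+\mu_l<1$, the number $(1-\mu_i-\mu_l)^{-1}$ is an integer, except that it equals $\frac32$ for $\mu_i=\mu_l=\frac16$. This is Mostow's condition $\Sigma$INT, where $\Sigma$ permutes the points of weight $\frac16$. By \cite{DM,Mo}, the period map embeds $\fM_\mu/\Sigma$ as a Zariski open subset of the quotient of $\B^d$ by a lattice. The lattice preserves a Hermitian form over the Eisenstein or Gaussian integers, so it is arithmetic.

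It remains to examine the other terms of \eqref{mckay}. The characters $\pm1$ occur only for $I=\emptyset$, and only in degree $n$. For $j=0$ we get the cohomology of products of points, rational curves and a rational surface, which has only classes of type $(p,p)$. This settles the case $N=3$.

For any other $j$, the system $\L^j$ on $Q$ has nontrivial monodromy at exactly two points, so $H_j^*(Q)=0$. Hence $I$ contains a point from each copy of $Q$. The term is then a Tate twist of the $j$-eigenspace for a stratum of $P_1$. In even degrees this eigenspace has type $(p,p)$. That is clear for points and curves, and for the surface it follows from $H_{\pm j}^{2,0}(P_1)=0$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
The weights $\frac5{12}$ and $\frac7{12}$ are not allowed in Theorem \ref{general}, so we first pass to a surface. In $\P^2$, with affine coordinates $(t,y)$, consider the multivalued form
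$$\Omega=t^{-\nu_0}\prod_{i\geq1}(t-t_i)^{-\nu_i}\,(y^2-t)^{-11/12}\,dt\wedge dy,$$
with
$$(\nu_0;\nu_1,\dots)=(0;\tfrac13,\tfrac13,\tfrac12)\quad\text{or}\quad(\tfrac16;\tfrac14,\tfrac14,\tfrac14,\tfrac14).$$
The $t_i$ are distinct and nonzero, with $t_1=1$. Since $2\cdot\frac{11}{12}+\sum\nu_i=3$, the form has no zero or pole along the line at infinity.

Blow up the common point of the lines $t={\rm const}$. The exceptional curve has coefficient $\frac76-1=\frac16$. In the second case, also blow up twice at the tangency of the conic with $t=0$. The exceptional curves have coefficients
$$\tfrac{11}{12}+\tfrac16-1=\tfrac1{12}\qquad\text{and}\qquad\tfrac{11}{12}+\tfrac16+\tfrac1{12}-1=\tfrac16.$$
We obtain a log CY pair $Y$. Its coefficients have the form required in Theorem \ref{general}, for the admissible set $\{2,3,6,12\}$ in the first case and $2\cdot\{1,2,3,6\}$ in the second.

We compute $H_1^*(Y)$. The fibers of $Y^\circ$ over $t=0,\infty$ are empty or isomorphic to $\C^*$. In the latter case $\L^1$ has nontrivial monodromy on them, coming from the first exceptional curve. So we may remove them. What remains is, via $u=y^2/t$, a double cover of $T\times(\C\setminus\{1\})$ branched along $u=0$, where $T=\P^1\setminus\{0,\infty,t_i\}$. We have
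$$\Omega=\tfrac12\,t^{-\nu_0-5/12}\prod_{i\geq1}(t-t_i)^{-\nu_i}dt\wedge u^{-1/2}(u-1)^{-11/12}du.$$
The direct image of $\L^1$ splits into two summands. The first is the local system of this product form, extended by zero over $u=0$. The second is its twist by $\sqrt{tu}$. That twist is unramified along $u=0$, and has nontrivial monodromy on each copy of $\C\setminus\{1\}$, so it has no cohomology.

Therefore $H^*_1(Y)$ is $H^1_1(\P^1,\mu)$ tensored with a constant line of type $(1,0)$, where
$$\mu=(\nu_0+\tfrac5{12},\ \tfrac5{12},\ \nu_1,\ \nu_2,\dots).$$
These are the two systems of the statement, and the $t_i$ are coordinates on $\fM_\mu$. So the family of pairs is maximal. It satisfies \eqref{van}, because $Y$ is rational and $H_1^*(Y)$ is concentrated in degree two. Theorem \ref{general} now realizes $\mu$.

In both systems $(1-\mu_i-\mu_l)^{-1}$ is an integer whenever $\mu_i+\mu_l<1$. By \cite[Theorem 11.4]{DM}, the period map is an open embedding into the quotient of $\B^d$ by a lattice. The fractional parts of the $5\mu_i$ sum to $2$, so a Galois conjugate of the Hermitian form, other than its complex conjugate, is indefinite. The lattice is therefore non-arithmetic \cite[\S12]{DM}.
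\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
On the Hirzebruch surface $\F_3$, with base coordinates $[s:t]$, let $\Sigma_0$ be the negative section and $F_0,F_\infty$ the fibers $t=0$ and $s=0$. Let $C$ be the trisection, disjoint from $\Sigma_0$, given by
$$x^3+st\,a(s,t)\,x+s^2t^2\,b(s,t)=0.$$
Here $a,b$ are general forms of degrees $4,5$, normalized by $a(1,0)=b(1,0)=1$. They are parametrized by an open set $S\subset\C^9$. If $F$ is the class of a fiber, then $K_{\F_3}=-2\Sigma_0-5F$ and $C\sim3\Sigma_0+9F$. Hence
$$K_{\F_3}+\tfrac12(\Sigma_0+C)+\tfrac14(F_0+F_\infty)\equiv0.$$

The curve $C$ has arithmetic genus $7$. It is smooth except for one node on each of $F_0$ and $F_\infty$, where one branch is simply tangent to the fiber. Blow up the node on $F_0$, and then the point of tangency. The exceptional curves $E_1,E_2$ have coefficients $\frac14$ and $0$. Do the same on $F_\infty$, obtaining $E_1',E_2'$. This gives a log CY pair $Y$ with
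$$D=\Sigma_0+C+F_0+E_1+F_\infty+E_1'.$$
The divisor $D$ has four nodes, and the smooth curve $C$ has Euler number $-8$. So $Y^\circ$ has Euler number $8-(10-8-4)=10$.

A connected group of automorphisms of the pair descends to $\F_3$ and preserves $\Sigma_0,F_0,F_\infty$. As the equation of $C$ has no $x^2$ term, the group acts by scaling $x$ and $t$. Our normalization makes it trivial. Thus $H^0(T_Y(-\log D))=0$. For the same reason the family is not locally trivial along any curve in $S$, so its Kodaira-Spencer map is generically injective.

Since $K_Y+D$ is numerically a nonzero effective $\Q$-divisor, $H^0(-K_Y-D)=0$. This completes the verification of \eqref{van}. Using $F\sim F_0+E_1+2E_2$ and its analogue at infinity, we find
$$2K_Y+D\equiv D-2\Delta\equiv F-E_2-E_2'.$$
This class has no sections, because $E_2$ and $E_2'$ lie in different fibers. Its $H^2$ vanishes by Serre duality, and its Euler characteristic is zero by Riemann-Roch. So it has no cohomology, and neither has its Serre dual $-K_Y-D$. By (b) and (c), $H_1^*(Y)$ is concentrated in degree two and $h_1^{0,2}=0$. Its Hodge numbers are therefore $(1,9,0)$, and after shrinking $S$ the family is maximal.

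The four components with coefficient $\frac14$ are disjoint. Absorb them at once with $Q=Q(2,4,4)$, and apply Proposition \ref{family} to $P_1\times Q^{n-3}$. The resulting family is maximal with $\varsigma=1$. Its monodromy on $H^n_1$ preserves a Hermitian $\Z[\sqrt{-1}]$-lattice of signature $(1,9)$, and the period map to $\B^9$ is a local isomorphism. The induced map to the arithmetic quotient is algebraic by Borel's theorem \cite{Bo}, hence dominant.
\end{proof}

If one allows length two, the dimension of the ball can be raised to ten.

\begin{corollary}
There is a maximal family of CY manifolds with $\varsigma=2$ whose base is \'etale over the moduli space of smooth cubic threefolds. In particular, it is uniformized by the $10$-dimensional arithmetic ball quotient of \cite{ACT}.
\end{corollary}
\begin{proof}
For a cubic threefold $g=0$, let $W$ be the variety of lines on the fourfold $z^3=g$. By \cite{BD} it is a hyperk\"ahler fourfold with $H^4={\rm Sym}^2H^2$. The group $\mu_3$ acts on its symplectic form $\sigma$ by a nontrivial character. The corresponding eigenspace $V\subset H^2(W)$ has Hodge numbers $(1,10)$, and its period map is the local isomorphism to $\B^{10}$ studied in \cite{ACT}.

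The fixed locus is the surface of lines in $z=0$, and $\mu_3$ acts on its normal bundle by scalars. Blow up this surface and divide by $\mu_3$. The quotient $Y$ is smooth and simply connected, and its branch divisor $D$ satisfies $K_Y+\frac13D\equiv0$. The canonical cover is the blow-up of $W$, with tautological form $\sigma^2$. Neither $\sigma$ nor $\sigma^2$ is invariant, and they have different characters, so \eqref{van} holds. Moreover $H_1^{3,1}(Y)=\sigma\cdot V^{1,1}$, so the family of pairs is maximal. Finally $\theta^2\sigma=0$ gives $\theta^2(\sigma^2)=2(\theta\sigma)^2\neq0$ and $\theta^3(\sigma^2)=0$. Now apply Theorem \ref{general} with $R=\{3\}$.
\end{proof}

\begin{remark}
Three natural statements are not proved here.

(i) Is every weight system realized? This would follow from Theorem \ref{general} for arbitrary rational coefficients. Our proof needs the stated condition on the coefficients, both for the smoothness in Lemma \ref{absorb} and for the crepant resolution.

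(ii) Is there a maximal family of CY manifolds with $\varsigma=1$ over an arithmetic ball quotient of dimension at least ten? For the large $d$ in Theorem \ref{main}(i) we make no claim of discrete monodromy. Engel's $12$-dimensional family \cite{En} is singular, and it sweeps out only $12$ of the $51$ locally trivial deformations of its members.

(iii) Can the exponent $n/2$ in Theorem \ref{main}(i) be replaced by $n$, as in the examples of \cite{Si}? The loss comes from the second copy of $Q$, which we use to remove the unwanted deformations of the first.
\end{remark}

\end{document}
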